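\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{\textsc{A short proof of the gluing theorems\\ for hyperconvex metric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miesch proved that hyperconvexity survives gluing along an externally hyperconvex subset. We derive this theorem directly from the definitions. The main observation is that if a ball meets all members of a pairwise intersecting family of externally hyperconvex subsets of a hyperconvex space, then it contains a ball of half the radius which still meets them all. This replaces two limit constructions, an induction and the appeal to Baillon's intersection theorem. We also shorten the proof of the companion theorem on strongly convex subsets.
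\end{abstract}

\section{Introduction}

Call a family of closed balls $\{B(x_i,r_i)\}_{i\in I}$ in a metric space \emph{compatible} if $d(x_i,x_j)\le r_i+r_j$ for all $i,j\in I$. The space is \emph{hyperconvex} if each compatible family has a common point. The notion goes back to Aronszajn and Panitchpakdi \cite{aronszajn}, as does its equivalence with injectivity. For a survey, including the applications to fixed points, see \cite{espinola}.

When is a space glued from hyperconvex pieces again hyperconvex? Pi\k{a}tek \cite{piatek} treated gluings along unique intervals, and Miesch \cite{miesch} found two general criteria. The first concerns \emph{strongly convex} sets, that is, sets which contain with any two points $x,y$ the whole interval $I(x,y)=\{z : d(x,z)+d(z,y)=d(x,y)\}$.

\begin{thm}[Miesch]\label{thm:convex}
Suppose that $A$ is a closed, strongly convex subset of each of the hyperconvex spaces $X_\lambda$, $\lambda\in\Lambda$. Then the gluing $X$ of the $X_\lambda$ along $A$ is hyperconvex.
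\end{thm}

The second criterion is the harder one and is our main subject. It applies, for example, to faces of cubes in $l_\infty^n$. Say that a ball $B(x,r)$ \emph{reaches} a set $A$ if $d(x,A)\le r$. A non-empty subset $A$ of a metric space $Y$ is \emph{externally hyperconvex} in $Y$ if each compatible family of balls of $Y$ which all reach $A$ has a common point in $A$. The criterion rests on a Helly property of such sets.

\begin{prop}\label{prop:helly}
Let $E_i$, $i\in I$, be externally hyperconvex subsets of a hyperconvex space $Y$, at least one of them bounded. If $d(E_i,E_j)=0$ for all $i,j\in I$, then the $E_i$ have a common point.
\end{prop}

For pairwise intersecting sets this is \cite[Proposition~1.2]{miesch}. That distance zero is enough is also known, since the distance between two such sets is attained \cite[Section~2]{mp-gluing}. We use neither result.

\begin{thm}[Miesch]\label{thm:external}
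Suppose that $A$ is externally hyperconvex in each of the hyperconvex spaces $X_\lambda$, $\lambda\in\Lambda$. Then the gluing $X$ of the $X_\lambda$ along $A$ is hyperconvex, and $A$ is externally hyperconvex in $X$.
\end{thm}

The proof of the Helly property in \cite{miesch} proceeds in stages. One limit construction handles two sets and a ball, a second handles three sets, and induction gives finite families. Arbitrary families are then reached through Zorn's lemma and a theorem of Esp\'inola and Khamsi \cite[Theorem~5.4]{espinola}, which depends on Baillon's intersection theorem \cite{baillon}. To deduce Theorem~\ref{thm:external}, Miesch shows that external hyperconvexity is transitive and passes to neighborhoods, that the infimum defining the glued metric is attained, and that a ball meets another piece in a neighborhood of a set of nearest points. Miesch and Pav\'on later found a criterion containing both theorems \cite{mp-gluing}, whose proof takes the Helly property as an input. They also refined the two limit constructions in \cite{mp-balls}. We know of no other approach in the literature.

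In Section~\ref{sec:external} all of these steps are replaced by two short arguments. The first halves the radius of a ball meeting every $E_i$. It treats all the sets at once, however many there are, and gives Proposition~\ref{prop:helly}, from which the external hyperconvexity of $A$ in $X$ follows. The second deduces the hyperconvexity of $X$ by a shift of radii. Zorn's lemma enters once, to enlarge a compatible family of balls to a maximal one, and no theorem on hyperconvex spaces is quoted.

Some ingredients are borrowed. Lemma~\ref{lem:zigzag} is a reduced form of the finite alternating construction which opens the proof of \cite[Lemma~4.5]{miesch}. The fact that a set of diameter $\rho$ lies in a ball of radius $\rho/2$ is a standard tool, used for instance in \cite{baillon}. Maximal compatible families are another way of viewing Isbell's extremal functions \cite{isbell}. The proof of Theorem~\ref{thm:convex} in Section~\ref{sec:convex} keeps the idea of \cite[Proposition~3.5]{miesch}; there we only construct gates without a Cauchy sequence and merge the three cases. We close with an instance of Miesch's example, which shows where the argument stops if the two hypotheses are mixed.

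\section{Preliminaries}

We write $B(x,r)=\{y : d(x,y)\le r\}$ for $r\ge0$, and regard the center and the radius as part of the data of a ball. For non-empty sets $E,F$ we put $d(E,F)=\inf\{d(e,f) : e\in E,\ f\in F\}$. Balls with a common point are compatible.

\begin{definition}
Let $(X_\lambda)_{\lambda\in\Lambda}$ be metric spaces, each containing a closed isometric copy of a non-empty metric space $A$. Their \emph{gluing along $A$} is the space $X$ formed from their disjoint union by identifying these copies. Its metric extends the metric of each \emph{piece} $X_\lambda$, and
\begin{equation}\label{eq:metric}
d(x,y)=\inf_{a\in A}\bigl(d(x,a)+d(a,y)\bigr)
\qquad\text{for } x\in X_\lambda,\ y\in X_\mu,\ \lambda\ne\mu .
\end{equation}
\end{definition}

This is the usual construction, see \cite[Lemma~I.5.24]{bridson}. For $x,y$ as in \eqref{eq:metric} we have
\begin{equation}\label{eq:across}
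d(x,y)\ge d(x,A)+d(y,A).
\end{equation}

The following standard facts are read off from the definition of external hyperconvexity.

\begin{lem}\label{lem:basic}
Let $A$ be externally hyperconvex in a metric space $Y$. Then $A$ is closed and hyperconvex. If $B(x,r)$ reaches $A$ and $E=A\cap B(x,r)$, then
\begin{enumerate}[(i)]
\item $E$ is non-empty and externally hyperconvex in $A$;
\item $E$ meets every ball $B(a,t)$ with $a\in A$ and $d(x,a)\le r+t$.
\end{enumerate}
\end{lem}

\begin{proof}
A ball which reaches $A$ meets $A$. So $E\neq\emptyset$, and balls of radius $0$ show that $A$ is closed. Balls centered in $A$ reach $A$, so $A$ is hyperconvex. A compatible family of balls $B(a,t)$ with $a\in A$ and $d(x,a)\le r+t$ stays compatible when $B(x,r)$ is added, and so has a common point in $E$. This gives (ii). It also gives (i), because $d(a,E)\le t$ implies $d(x,a)\le r+t$.
\end{proof}

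\section{Gluing along strongly convex subsets}\label{sec:convex}

Section~\ref{sec:external} does not depend on this section. We begin with the existence of gates, compare \cite[Lemma~3.2]{miesch}.

\begin{lem}\label{lem:gate}
Let $A\neq\emptyset$ be closed and strongly convex in a hyperconvex space $Y$. Every $x\in Y$ has a \emph{gate}, that is, a point $\bar x\in A$ with $d(x,a)=d(x,A)+d(\bar x,a)$ for all $a\in A$.
\end{lem}

\begin{proof}
Put $h=d(x,A)$. For $a,b\in A$ let $\gamma=\frac12\bigl(d(x,a)+d(x,b)-d(a,b)\bigr)$. The balls $B(x,\gamma)$, $B(a,d(x,a)-\gamma)$ and $B(b,d(x,b)-\gamma)$ are compatible, and a common point lies in $I(a,b)\subset A$. Hence $\gamma\ge h$. This says that the balls $B(a,d(x,a)-h)$, $a\in A$, are compatible, and they remain so when $B(x,h)$ is added. Let $\bar x$ be a common point. The radii $d(x,a)-h$ have infimum $0$ and $A$ is closed, so $\bar x\in A$. Finally $d(x,a)\le h+d(\bar x,a)\le d(x,a)$.
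\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\{B(x_i,r_i)\}_{i\in I}$ be compatible in $X$. Let $\bar x_i$ be the gate of $x_i$ in a piece containing it, and put $s_i=r_i-d(x_i,A)$, which may be negative. Call a pair $(k,l)$ \emph{good} if $d(\bar x_k,\bar x_l)\le s_k+s_l$; for $k=l$ this means $s_k\ge0$. By \eqref{eq:metric} and Lemma~\ref{lem:gate}, whenever $x_i$ and $x_k$ lie in different pieces,
\begin{equation}\label{eq:gates}
d(\bar x_i,x_k)\le s_i+r_k\quad\text{and}\quad (i,k)\text{ is good}.
\end{equation}

It suffices to find $\lambda$ such that all pairs $(k,l)$ with $x_k,x_l\notin X_\lambda$ are good. Indeed, we may then replace each $B(x_k,r_k)$ with $x_k\notin X_\lambda$ by its subset $B(\bar x_k,s_k)$. By \eqref{eq:gates} the new family is compatible. Its centers lie in $X_\lambda$, so it has a common point.

If all pairs are good, any $\lambda$ will do. Otherwise fix a pair $(i,j)$ which is not good, with $i=j$ if possible. By \eqref{eq:gates} some piece $X_\lambda$ contains $x_i$ and $x_j$. Choose non-negative numbers $t_i\ge s_i$ and $t_j\ge s_j$ with $t_i+t_j=d(\bar x_i,\bar x_j)$: if $i=j$ take $0$, and if not, then $s_i,s_j\ge 0$ and we increase one of them. Now let $x_k,x_l\notin X_\lambda$. By \eqref{eq:gates} we may assume that they lie in one piece $X_\mu$, in which the four balls
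\[
B(\bar x_i,t_i),\quad B(\bar x_j,t_j),\quad B(x_k,r_k),\quad B(x_l,r_l)
\]
are compatible. A common point $z\in X_\mu$ lies between $\bar x_i$ and $\bar x_j$, hence in $A$. Thus $d(\bar x_k,z)\le s_k$ and $d(\bar x_l,z)\le s_l$, and $(k,l)$ is good.
\end{proof}

\section{Gluing along externally hyperconvex subsets}\label{sec:external}

\begin{lem}\label{lem:zigzag}
Let $E,F$ be externally hyperconvex subsets of a metric space with $d(E,F)<\rho$, and suppose that $B(c,\rho)$ meets both. Then there is a point $q\in F\cap B(c,\rho)$ with $d(q,E)\le\rho$.
\end{lem}

\begin{proof}
Choose $p\in F$ with $d(p,E)\le\rho$, and an even integer $n\ge 2$ with $d(c,p)\le(n+1)\rho$. The balls $B(p,\rho)$ and $B(c,n\rho)$ are compatible and reach $E$. So there is $p'\in E$ with $d(p',F)\le\rho$ and $d(c,p')\le n\rho$. Repeat this, each time exchanging $E$ and $F$ and lowering the bound on the distance to $c$ by $\rho$. After $n$ steps we arrive at $q$.
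\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:halving}
Let $E_i$, $i\in I$, be externally hyperconvex subsets of a hyperconvex space $Y$ with $d(E_i,E_j)=0$ for all $i,j$. If a ball $B(c,\rho)$ with $\rho>0$ meets every $E_i$, then it contains a ball of radius $\rho/2$ which meets every $E_i$.
\end{lem}

\begin{proof}
Put
\[
N_i=\{q\in B(c,\rho) : d(q,E_i)\le\rho\}.
\]
The balls $B(q,\rho)$, $q\in N_i$, all contain $c$ and reach $E_i$. Hence there is a point $e_i\in E_i$ with
\[
N_i\subset B(e_i,\rho).
\]
The set $N_i$ contains $c$, and by Lemma~\ref{lem:zigzag} it meets every $E_j$. Therefore $d(e_i,c)\le\rho$ and $d(e_i,E_j)\le\rho$. In other words,
\[
e_i\in N_j\subset B(e_j,\rho)\qquad\text{for all } i,j\in I.
\]
So the set $\{c\}\cup\{e_i : i\in I\}$ has diameter at most $\rho$. As $Y$ is hyperconvex, some point $c'$ is within $\rho/2$ of all its points, and $B(c',\rho/2)$ is the required ball.
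\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:helly}]
If one of the sets lies in $B(c,R)$, then $B(c,R+1)$ meets all of them. Lemma~\ref{lem:halving} yields a nested sequence of balls with radii tending to $0$, each meeting every $E_i$. Nested balls are compatible, so they have a common point $z$. Then $d(z,E_i)=0$ for all $i$, and the $E_i$ are closed.
\end{proof}

\begin{rmk}
The intersection $\bigcap_i E_i$ is again externally hyperconvex. Indeed, the balls of a compatible family reaching it are externally hyperconvex by Lemma~\ref{lem:basic}(i) with $A=Y$. They meet each other and every $E_i$, so they can be added to the family $\{E_i\}$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:external}]
\emph{Step 1: $A$ is externally hyperconvex in $X$.}
Let $\{B(x_i,r_i)\}_{i\in I}$ be a non-empty compatible family of balls reaching $A$. By Lemma~\ref{lem:basic}, applied in the pieces, the bounded sets $E_i=A\cap B(x_i,r_i)$ are externally hyperconvex in the hyperconvex space $A$. By Proposition~\ref{prop:helly} we only have to check that $d(E_i,E_j)=0$.

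If $x_i$ and $x_j$ lie in one piece, then $E_i$ meets $E_j$ by hypothesis. Otherwise let $\varepsilon>0$ and use \eqref{eq:metric} to choose $a\in A$ with
\[
d(x_i,a)+d(a,x_j)\le r_i+r_j+\varepsilon .
\]
After exchanging $i$ and $j$ if necessary, $t=r_i+\varepsilon-d(x_i,a)$ is non-negative. Since $d(x_j,a)\le r_j+t$, Lemma~\ref{lem:basic}(ii) gives $e\in E_j$ with $d(a,e)\le t$. Then $d(x_i,e)\le r_i+\varepsilon$, and the same lemma gives $d(e,E_i)\le\varepsilon$.

\medskip
\emph{Step 2: $X$ is hyperconvex.}
Compatibility is a condition on pairs, so by Zorn's lemma every compatible family of balls in $X$ extends to a maximal one, $\mathcal B$. There is a piece $X_\lambda$ such that all balls of $\mathcal B$ centered outside $X_\lambda$ reach $A$. Indeed, if some ball of $\mathcal B$ does not reach $A$, then by \eqref{eq:across} the piece containing its center will do; otherwise any piece will. The balls of $\mathcal B$ centered in $X_\lambda$ have a common point. It therefore suffices to show that each $B(y,s)\in\mathcal B$ with $y\notin X_\lambda$ contains one of them.

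Put $u=s-d(y,A)\ge0$ and consider the balls
\[
B(y,s-u)\qquad\text{and}\qquad B(x,r+u)\quad\text{for all } B(x,r)\in\mathcal B .
\]
They are compatible because $\mathcal B$ is. They also reach $A$. This is clear for $B(y,s-u)$ and for $x\notin X_\lambda$, while for $x\in X_\lambda$ we get from \eqref{eq:across} that
\[
d(x,A)\le d(x,y)-d(y,A)\le r+u .
\]
By Step~1 they have a common point $b\in A\subset X_\lambda$. Since $d(b,x)\le r+u$ for all $B(x,r)\in\mathcal B$, maximality gives $B(b,u)\in\mathcal B$. Since $d(b,y)\le s-u$, this ball is contained in $B(y,s)$.
\end{proof}

\section{Basic example}

Miesch showed that $X$ need not be hyperconvex if $A$ is strongly convex in one piece and externally hyperconvex in another \cite[Section~5]{miesch}. One of his gluings consists of the half-planes $X_1=\{\xi_2\ge\xi_1\}$ and $X_2=\{\xi_2\le0\}$ of $l_\infty^2$, where $t\in A=\mathbb R$ stands for both $(t,t)\in X_1$ and $(t,0)\in X_2$. Take $x_1=(-2,0)$ and $x_2=(0,2)$ in $X_1$, and $x_3=(0,-1)$ in $X_2$. For $t\in A$ we have
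\[
d(x_1,t)=1+|t+1|,\qquad d(x_2,t)=1+|t-1|,\qquad d(x_3,t)=\max\{1,|t|\}.
\]
The three points have mutual distance $2$ and distance $1$ from $A$. So the balls $B(x_i,1)$ are compatible and reach $A$, and by \eqref{eq:across} each stays in its own piece. A common point would therefore lie in $A$. But the sets of Step~1 are $E_1=\{-1\}$, $E_2=\{1\}$ and $E_3=[-1,1]$. They are still externally hyperconvex in $A$; what fails is the condition $d(E_1,E_2)=0$ for the two balls centered in $X_1$.

\end{document}
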